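\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\code}{\mathsf{c}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bit}{bit}

\begin{document}
\title{The Adversarial VC Dimension of ReLU Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be i.i.d.\ pairs in $\R^d\times\{0,1\}$, to be classified by a ReLU network whose input can be moved by an adversary within a ball. The worst-case uniform gap between the empirical and the true robust risks is governed by the adversarial VC dimension. This quantity is known for linear classifiers, and we determine its order for neural networks. For a fully connected network with $W$ parameters and $L$ hidden layers of width $p$, and with $k=\min\{d,p\}$, it is of order $WLk\log(ep/k)$ for Euclidean balls. For $\ell_1$ and $\ell_\infty$ balls the term $Wk\log(ed/k)$ has to be added. The upper and lower bounds match up to numerical constants whenever $p\geq40$ and $d\geq\max\{4,\log L\}$, and the weights are unrestricted. For wide networks the adversary thus multiplies the VC dimension by at least a constant times the input dimension. We deduce the exact rate of uniform convergence in adversarial training, the minimax rate of strategic classification by ReLU networks and an oracle inequality for selecting an architecture. The upper bound comes from counting sign patterns of polynomials along successive refinements of the parameter space.
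\end{abstract}

\maketitle

\section{Introduction}
Suppose that an i.i.d.\ sample $(X_1,Y_1),\ldots,(X_n,Y_n)$ with values in $\R^d\times\{0,1\}$ is available and that the label of a new point is to be predicted by a ReLU network. Before the network sees this point, an adversary may add to it any vector from a given ball $B$. Adversarial training \citep{Madry} selects the network by minimizing the empirical frequency of the errors that the adversary can provoke. We ask how large $n$ must be, in terms of the architecture, for this frequency to be a reliable estimate of the corresponding probability.

\citet{Cullina} showed that the relevant quantity is the VC dimension of the robust losses, which they called the adversarial VC dimension. They proved that it equals $d+1$ for half-spaces, whatever the norm, and that for some other classes it is infinite although the ordinary VC dimension is finite; see also \citet{Montasser}. The case of neural networks was left open. The bounds for networks obtained since by \citet{Khim}, \citet{Yin}, \citet{Awasthi} and \citet{Xiao} concern surrogate losses and depend on the norms of the weights. Those of \citet{Attias} require a finite set of perturbations. \citet{Schmidt} exhibited distributions for which robustness requires more data, but their result does not involve an architecture.

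Without an adversary much more is known. For $W$ parameters and $L$ layers of width $p$, \citet{BHLM} bound the VC dimension by $O(WL\log(pL))$ and show that this is nearly sharp. With an adversary, a finite bound follows from the method of \citet{GJ} by listing all $2^{Lp}$ activation patterns, but that bound is at least of order $WLp$. We know of no better upper bound for deep networks, and of no lower bound of larger order than the ordinary VC dimension.

Our starting point is the method by which \citet{Chen} controls additive, multiple index and sparse network models before selecting among them, and which originates in \citet{BMM} and \citet{BHLM}. The parameter space is refined in stages, so that on each piece the quantities of the next stage are fixed polynomials, and the sign patterns of these polynomials are counted. The difficulty here is that the robust loss depends on all the linear regions of the network that meet a ball. Their number is exponential in $L$, and paying for it at every stage gives a bound that is quadratic in $L$. We show that it needs to be paid only once.

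\subsection{Our contributions}
Let $k=\min\{d,p\}$.
\begin{enumerate}[label=(\roman*)]
\item We bound the adversarial VC dimension of any layered ReLU architecture, possibly sparse or with shared weights, for $\ell_1$, $\ell_2$ and $\ell_\infty$ balls.
\item We prove matching lower bounds for fully connected networks, including those with one hidden layer. The order is $WLk\log(ep/k)$ for $\ell_2$, with the additional term $Wk\log(ed/k)$ for $\ell_1$ and $\ell_\infty$. In contrast with half-spaces, the adversary and its norm both matter.
\item We derive the worst-case rate of uniform convergence of the robust risk, the minimax rate of strategic classification and a model selection inequality.
\item We bound the number of joint outcomes of many adaptive sequences of polynomial sign tests by a quantity in which the number of sequences is raised to the power $W$ only. This result is not specific to networks.
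\end{enumerate}

Section~\ref{sec-setting} fixes the framework. The bounds are stated and discussed in Section~\ref{sec-main} and their statistical consequences in Section~\ref{sec-stat}. The appendices contain the proofs.

\section{The statistical setting}\label{sec-setting}
Let $\sigma(t)=\max\{t,0\}$ act on vectors coordinate by coordinate. A network of depth $L\geq1$ and width $p$ is a function
\[
f_\theta=M_L\circ\sigma\circ M_{L-1}\circ\cdots\circ\sigma\circ M_0,
\]
where $M_0:\R^d\to\R^p$, $M_1,\ldots,M_{L-1}:\R^p\to\R^p$ and $M_L:\R^p\to\R$ are affine. An \emph{architecture} prescribes each coefficient of these maps as an affine function of a parameter $\theta\in\R^W$, $W\geq1$. This covers sparse and convolutional layers. The architecture is \emph{fully connected} when all the coefficients are free, and then
\begin{equation}\label{eq-W}
W=p(d+1)+(L-1)p(p+1)+p+1.
\end{equation}

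A \emph{perturbation set} is a compact convex set $B\subset\R^d$ with $0$ in its interior. The main examples are the balls $B_q=\{\delta:\|\delta\|_q\leq\varepsilon\}$. The radius $\varepsilon>0$ is fixed and none of our constants depends on it. With $h_\theta=\ind\{f_\theta>0\}$, the robust loss is
\[
\ell_\theta(x,y)=\max_{\delta\in B}\ind\{h_\theta(x+\delta)\neq y\}.
\]
Let $\Pi_B(n)$ be the largest number of vectors $(\ell_\theta(x_i,y_i))_{i\leq n}$, $\theta\in\R^W$, over all choices of $n$ labelled points. The points are \emph{shattered} when all $2^n$ vectors occur. The \emph{adversarial VC dimension} $V_B$ is the largest cardinality of a shattered set. The robust risk under a distribution $P$ and its empirical version are
\[
R(\theta)=\E\left[\ell_\theta(X_1,Y_1)\right],\qquad R_n(\theta)=\frac1n\sum_{i=1}^n\ell_\theta(X_i,Y_i).
\]
For $q\in\{1,2,\infty\}$ the loss is semialgebraic in $(\theta,x)$, so the suprema considered below are universally measurable.

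Some notation will be used throughout. We write $[N]=\{1,\ldots,N\}$ and $k=\min\{d,p\}$. The letters $c$ and $C$ stand for positive numerical constants whose values are not fixed, and $a\asymp b$ means $cb\leq a\leq Cb$. For $q\in\{1,2,\infty\}$ we set
\begin{align*}
D_q&=Wk\left[L\log\frac{ep}{k}+\ind\{q\neq2\}\log\frac{ed}{k}\right],\\
\overline D_q&=D_q+\ind\{d<p\}\,WL\log L.
\end{align*}

\section{Bounds on the adversarial VC dimension}\label{sec-main}
\subsection{The counting argument}
An \emph{$(L,s,\Delta)$-procedure} examines a point $\theta\in\R^W$ in $L$ rounds. In each round it selects, as a function of the previous answers, at most $s$ real polynomials $P$ of degree at most $\Delta$, and learns for each of them whether $P(\theta)>0$. Here $s,\Delta\geq1$. The list of the answers is its \emph{transcript}. Two questions suffice to learn the sign of a polynomial in $\{-,0,+\}$.

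\begin{prop}\label{prop-count}
Let $N$ such procedures be run separately on the same $\theta$. As $\theta$ varies in $\R^W$, the $N$-tuple of their transcripts takes at most
\[
(NL)^W(11s\Delta)^{W(L+1)}
\]
values.
\end{prop}

Refining the parameter space round by round would give $(11Ns\Delta)^{WL}$. The gain comes from showing that only $W$ of the procedures need to be followed in this way. The reduction adapts the general position argument of \citet{Warren}, which was used for networks by \citet{KM}; see also Chapter~7 of \citet{AB}. The proof is in Appendix~\ref{app-count}.

We apply Proposition~\ref{prop-count} with one procedure for each candidate linear region. The \emph{activation pattern} of an input is the element of $(\{0,1\}^p)^L$ that records which hidden units receive a positive value.

\begin{lem}\label{lem-masks}
One can associate with each $\theta$ a set $\cA(\theta)\subset(\{0,1\}^p)^L$, of cardinality at most $(ep/k)^{kL}$ and containing the activation pattern of every $x\in\R^d$, in such a way that
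\[
\log\left|\{\cA(\theta):\theta\in\R^W\}\right|\leq C\overline D_2.
\]
\end{lem}

On a single region, the adversary faces a system of linear inequalities.

\begin{lem}\label{lem-feas}
Let $q\in\{1,2,\infty\}$ and $N\geq k$. There is a $(2,s,2k+1)$-procedure in the entries of $(G,g)\in\R^{N\times d}\times\R^N$, with
\[
\log s\leq Ck\left[\log\frac{eN}{k}+\ind\{q\neq2\}\log\frac{ed}{k}\right],
\]
whose transcript determines, whenever $G$ has rank at most $k$, whether $G\delta\geq g$ has a solution $\delta\in B_q$.
\end{lem}

\subsection{Upper and lower bounds}
\begin{thm}\label{thm-upper}
For every architecture, every $q\in\{1,2,\infty\}$ and every $n\geq1$,
\[
\log\Pi_{B_q}(n)\leq C\overline D_q+2W\log\lceil n/W\rceil
\qquad\text{and}\qquad V_{B_q}\leq C\overline D_q.
\]
\end{thm}

\begin{thm}\label{thm-lower}
Consider a fully connected architecture with $p\geq40$, $d\geq4$ and $L\geq1$.
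\begin{enumerate}[label=(\alph*)]
\item For every perturbation set $B$, some set of at least $cD_2$ points is shattered.
\item For $B=B_q$ with $q\in\{1,\infty\}$, some set of at least $cD_q$ points is shattered.
\item If $L\geq3$, $12\log_2(pL)\leq d\leq p$ and $B\subset(-1/2,1/2)^d$, the points in (a) can be taken in $\{0,1\}^d$.
\end{enumerate}
In each case there are at least two points, all have the label $0$, and the networks that shatter them classify every unperturbed point correctly.
\end{thm}

The two theorems match under the following condition.

\begin{ass}\label{ass-main}
The architecture is fully connected, $p\geq40$, $d\geq4$, and either $d\geq p$ or $L\leq(ep/d)^d$.
\end{ass}

The last requirement holds as soon as $d\geq\log L$ or $p\geq L$.

\begin{cor}\label{cor-order}
Under Assumption~\ref{ass-main}, $V_{B_q}\asymp D_q$ for $q\in\{1,2,\infty\}$. Explicitly,
\[
V_{B_q}\asymp
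\begin{cases}
WLd\log(ep/d)&\text{if }d\leq p,\\
WLp&\text{if }d>p\text{ and }q=2,\\
Wp\left[L+\log(d/p)\right]&\text{if }d>p\text{ and }q\in\{1,\infty\}.
\end{cases}
\]
\end{cor}

Several comments are in order. First, $(ep/k)^{kL}$ is the classical bound on the number of linear regions of the network; see for instance \citet{Raghu}. In the Euclidean case, the dimension is therefore the number of parameters times the logarithm of this bound. If $d\leq\sqrt p$ and $L\leq p$, it is of order $dWL\log p$, while the ordinary VC dimension is $O(WL\log p)$. The phenomenon does not need depth. With one hidden layer and $p\geq d$, the order is $pd^2\log(ep/d)$, against $O(pd\log p)$.

Second, part (c) of Theorem~\ref{thm-lower} shows that the lower bound does not depend on the ball being tiny compared with the spread of the data. It holds for binary inputs and any radius below $1/2$. Like the lower bound of \citet{BHLM}, it does use weights of high precision.

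Third, the upper bound cannot hold for all perturbation sets. The networks $x\mapsto\eta-\|x-x_0\|_1$ with $\eta>0$ small show that, for $p\geq2d$, $V_B$ is at least the VC dimension of the translates of $-B$. This is infinite for some convex body in $\R^3$ \citep{NT}.

Finally, for extremely deep networks, with $d<p$ and $L>(ep/d)^d$, our two bounds differ by a factor of at most $C\log L$. A gap of the same kind is present in the bounds of \citet{BHLM} for the ordinary VC dimension, and we do not close it.

\section{Statistical consequences}\label{sec-stat}
In this section $B=B_q$ with $q\in\{1,2,\infty\}$.

\subsection{Adversarial training}
\begin{cor}\label{cor-uniform}
Under Assumption~\ref{ass-main}, for all $n\geq1$,
\[
\sup_P\E\left[\sup_\theta|R(\theta)-R_n(\theta)|\right]\asymp\min\left\{1,\sqrt{D_q/n}\right\}.
\]
Moreover, there is a distribution with $\min_\theta R(\theta)=0$ such that, if $n\leq cD_q$, almost surely some $\theta$ satisfies
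\[
R_n(\theta)=0,\qquad P\{(x,y):h_\theta(x)\neq y\}=0,\qquad R(\theta)\geq1/2.
\]
\end{cor}

Thus a minimizer of the empirical robust risk may be perfect on clean data and yet fail under attack. This corollary concerns uniform convergence and the worst minimizer. It is not a lower bound for all robust learning rules, which can behave differently when they are allowed to leave the class \citep{Montasser}.

\subsection{Strategic classification}
A lower bound for all rules does hold in the related setting of strategic classification \citep{Hardt,ZC,Sundaram}. An individual with features $x$ now moves within $x+B$ in order to be classified as positive. A classifier $h$ then has the risk
\[
R^{\rm s}(h)=P\left\{(x,y):\max_{\delta\in B}h(x+\delta)\neq y\right\}.
\]

\begin{cor}\label{cor-strategic}
Under Assumption~\ref{ass-main}, for all $n\geq1$,
\[
\inf_{\widehat h}\sup_P\left\{\E\left[R^{\rm s}(\widehat h)\right]-\inf_\theta R^{\rm s}(h_\theta)\right\}\asymp\min\left\{1,\sqrt{D_q/n}\right\},
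\]
where the infimum runs over all classifiers built from the sample. Empirical risk minimization over the architecture attains this rate.
\end{cor}

\subsection{Model selection}
Let $\cM$ index a countable family of architectures, with parameter spaces $\Theta_m$ and complexities $\overline D_q(m)$. Choose weights $w(m)\geq0$ with $\sum_me^{-w(m)}\leq1$ and put
\[
\pen(m)=C_0\sqrt{\overline D_q(m)/n}+\sqrt{w(m)/(2n)}.
\]
Let $(\widehat m,\widehat\theta)$ minimize $R_n(\theta)+\pen(m)$ over $m\in\cM$ and $\theta\in\Theta_m$, up to $1/n$.

\begin{cor}\label{cor-selection}
There is a numerical value of $C_0$ such that, for all $P$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
R(\widehat\theta)\leq\inf_{m\in\cM}\left[\inf_{\theta\in\Theta_m}R(\theta)+2\pen(m)\right]+\sqrt{\frac{2\xi}{n}}+\frac1n.
\]
\end{cor}

For the family of all fully connected architectures one may take $w(L,p)=L+p$. Since $L+p\leq\overline D_q$, not knowing the depth and the width costs only a constant factor in the penalty.

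\appendix
\section{Proofs of the main theorems and their corollaries}
We use the following form of Warren's bound. It follows from Lemma~1 of \citet{BMM}, which gives $2(2e\Delta T/W)^W$ for $T\geq W$ polynomials.

\begin{lem}\label{lem-warren}
Let $s,\Delta\geq1$ be integers. For a family of at most $Ws$ polynomials $P_j$ of degree at most $\Delta$ on $\R^W$, the vector $(\ind\{P_j(\theta)>0\})_j$ takes at most $(11s\Delta)^W$ values.
\end{lem}

For $\ba=(a_1,\ldots,a_L)\in(\{0,1\}^p)^L$, define affine maps on $\R^d$ by
\begin{equation}\label{eq-g}
g_1^{\ba}=M_0,\qquad g_{l+1}^{\ba}=M_l\circ\mathrm{diag}(a_l)\circ g_l^{\ba},\quad l\in[L].
\end{equation}
The map $g_l^{\ba}$ depends on $\ba$ only through $a_1,\ldots,a_{l-1}$. Its coefficients are polynomials of degree at most $l$ in $\theta$.

\subsection{Proof of Theorem~\ref{thm-upper}}
Fix $(x_i,y_i)_{i\leq n}$ and a finite set $\Theta_0$ of parameters that produces all the loss vectors. Choose $\eta>0$ smaller than every positive number of the form $\max_{\delta\in B_q}f_\theta(x_i+\delta)$ with $\theta\in\Theta_0$ and $i\in[n]$. For each $i$ and $\ba$, consider the following system in $\delta$:
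\begin{equation}\label{eq-system}
\begin{aligned}
&(2a_{l,u}-1)\,g^{\ba}_{l,u}(x_i+\delta)\geq0&&\text{for all }l\in[L],\ u\in[p],\\
&g^{\ba}_{L+1}(x_i+\delta)\geq\eta&&\text{if }y_i=0,\\
&g^{\ba}_{L+1}(x_i+\delta)\leq0&&\text{if }y_i=1.
\end{aligned}
\end{equation}
The first line holds when $\ba$ is the activation pattern of $x_i+\delta$. Whenever it holds, induction on $l$ gives $g^{\ba}_{L+1}(x_i+\delta)=f_\theta(x_i+\delta)$. Hence, for $\theta\in\Theta_0$, we have $\ell_\theta(x_i,y_i)=1$ if and only if \eqref{eq-system} has a solution in $B_q$ for some $\ba\in\cA(\theta)$.

The system has the form $G\delta\geq g$ with $N=Lp+1$ rows. The entries of $(G,g)$ are polynomials of degree at most $L+1$ in $\theta$. The rank of $G$ is at most $k$, because $G$ factors through the linear part of $M_0$. Lemma~\ref{lem-feas} therefore applies. Since $N\leq2Lp$, it gives $W\log s\leq CD_q$.

Fix a value $\cA$ of $\cA(\theta)$ and run the $n|\cA|$ corresponding procedures together. Given the earlier answers, each of the two rounds involves at most $W\lceil n/W\rceil|\cA|s$ fixed polynomials in $\theta$, of degree at most $(2k+1)(L+1)$. By Lemma~\ref{lem-warren}, the parameters $\theta\in\Theta_0$ with $\cA(\theta)=\cA$ produce at most
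\[
\left[11\lceil n/W\rceil|\cA|s(2k+1)(L+1)\right]^{2W}\leq\lceil n/W\rceil^{2W}e^{CD_q}
\]
loss vectors. Summing over $\cA$ with Lemma~\ref{lem-masks} proves the first inequality.

If $n$ points are shattered, then $t=n/W$ satisfies $t\log2-2\log(t+1)\leq C\overline D_q/W$. As $\overline D_q\geq W$, this gives $n\leq C\overline D_q$.\qed

\subsection{Proof of Theorem~\ref{thm-lower}}
Storing a binary word in a single weight is the device behind the lower bounds of \citet{BMM} and \citet{BHLM}. There the network decodes the word itself, one digit per layer. Here the adversary guesses the word and the network only verifies the guess, which can be done on many pieces in parallel.

We split the input as $(v,z)\in\R^{d_1}\times\R^{d_2}$ and call $v$ the \emph{address} and $z$ the \emph{guess}. Coordinates that are not needed are ignored. Let $B'$ be the projection of $B$ on the guess coordinates. The next two lemmas are proved in Appendix~\ref{app-lemmas}.

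\begin{lem}\label{lem-reduction}
Let $\cV\subset\R^{d_1}$ be finite. Suppose that for every $\beta\in\{0,1\}^{\cV}$ there is a network $\Phi_\beta$ of depth $L$ and width $p$ such that, for all $v\in\cV$,
\begin{enumerate}[label=(\roman*)]
\item $\Phi_\beta(v,0)\geq1$;
\item if $\beta_v=1$, then $\Phi_\beta(v,z)=0$ for some $z$ with $(0,z)\in B$;
\item if $\beta_v=0$, then $\Phi_\beta(v,z)>0$ for all $z\in B'$.
\end{enumerate}
Then $|\cV|$ points with label $0$ are shattered by networks of depth $L$ and width $p$ that classify the unperturbed points correctly.
\end{lem}

Let $\Lambda(t)=\max\{1-|t|,0\}=\sigma(t+1)-2\sigma(t)+\sigma(t-1)$.

\begin{lem}\label{lem-memory}
Given numbers $\tau_{\alpha,\gamma}\in[0,1)$, $\alpha\in[A]$, $\gamma\in[\Gamma]$, let
\[
\Psi_\tau(S,\alpha,\gamma)=1-\sum_{\alpha'=1}^A\Lambda\big(S-\tau_{\alpha',\gamma}+3(\alpha-\alpha')\big).
\]
Then $\Psi_\tau(S,\alpha,\gamma)\geq0$ for all $S\in\R$, and $\Psi_\tau(S,\alpha,\gamma)=|S-\tau_{\alpha,\gamma}|$ for $S\in[0,1)$.
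\end{lem}

Words are encoded as follows. Given $b\geq1$ and $Q=2^b$, let $\bit_s(a)$, $0\leq s<b$, be the binary digits of $a\in\{0,\ldots,Q-1\}$. A word $\omega=(\omega_0,\ldots,\omega_{T-1})$ whose length is a multiple of $b$ is cut into digits $\omega^{(i)}\in\{0,\ldots,Q-1\}$, defined by $\bit_s(\omega^{(i)})=\omega_{(i-1)b+s}$. Its code is
\[
\code(\omega)=\sum_{i=1}^{T/b}2\omega^{(i)}(2Q)^{-i}\in[0,1).
\]
The map $\code$ is injective. We put $I_a=[2a/(2Q),(2a+1)/(2Q)]$ and $p_0=\lfloor p/16\rfloor\geq2$. Since $t=\sigma(t)-\sigma(-t)$, a real number can be carried through a layer by two units.

\medskip\noindent\emph{Proof of (a).}
Let
\[
r=\min\left\{\left\lfloor\frac{d-2}{2}\right\rfloor,\left\lfloor\frac p{24}\right\rfloor\right\},\qquad b=\left\lfloor\frac12\log_2\frac{p}{6r}\right\rfloor,\qquad T=rLb.
\]
Then $k/48\leq r\leq k$, $b\geq1$, $3rQ^2\leq p/2$ and $T\geq cLk\log(ep/k)$.

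The addresses represent the triples $(\alpha,\gamma,t)\in[A]\times[\Gamma]\times\{0,\ldots,T-1\}$, where $A$ and $\Gamma$ are chosen below. A vector $\beta$ is the same thing as a table of words $\omega_{\alpha,\gamma}\in\{0,1\}^T$, and we set $\tau_{\alpha,\gamma}=\code(\omega_{\alpha,\gamma})$. The guess has $r$ coordinates. Put $u_{j,1}=\kappa z_j-1$, with $\kappa$ so large that every value of $(u_{j,1})_j$ in $[0,1]^r$ is reached with $(0,z)\in B$.

Let $\rho$ be the continuous function that equals $2Qu-2a$ on $I_a$, is affine between consecutive intervals and is constant on the two remaining half-lines. Define $u_{j,l+1}=\rho(u_{j,l})$ for $l<L$. Let $E_l=\bigcup_aI_a$ for $l<L$, and let $E_L$ be the set of left endpoints of the $I_a$. With $i(j,l)=(j-1)L+l$, set
\begin{align*}
\Phi^{(1)}&=\sum_{j,l}\dist(u_{j,l},E_l),\qquad S=\sum_{j=1}^r(2Q)^{-(j-1)L}u_{j,1},\\
\Phi^{(2)}&=\sum_{j,l}\sum_{s=0}^{b-1}\sum_{a:\,\bit_s(a)=0}\Lambda\Big(2Qu_{j,l}-2a-\tfrac12+4Q\big[t-(i(j,l)-1)b-s\big]\Big),
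\end{align*}
and $\Phi_\beta=\Phi^{(1)}+\Phi^{(2)}+\Psi_\tau(S,\alpha,\gamma)$. The three terms are nonnegative.

The term $\Phi^{(1)}$ vanishes if and only if there is a word $\omega$ with
\begin{equation}\label{eq-honest}
u_{j,1}=\sum_{l=1}^L2\omega^{(i(j,l))}(2Q)^{-l}\quad\text{for all }j.
\end{equation}
This follows from the identity $u=(2a+\rho(u))/(2Q)$ on $I_a$. When \eqref{eq-honest} holds, we have $S=\code(\omega)$ and $u_{j,l}\in I_{a'}$ with $a'=\omega^{(i(j,l))}$. By Lemma~\ref{lem-memory}, the third term then vanishes if and only if $\omega=\omega_{\alpha,\gamma}$. Moreover $2Qu_{j,l}-2a-1/2$ is within $1/2$ of $2(a'-a)$. A summand of $\Phi^{(2)}$ is therefore positive exactly when $t=(i(j,l)-1)b+s$ and $a=a'$. So $\Phi^{(2)}$ vanishes if and only if $\omega_t=1$.

It follows that $\Phi_\beta(v,\cdot)$ has a zero in $\R^r$ if and only if the bit of index $t$ of $\omega_{\alpha,\gamma}$ is $1$, and this zero satisfies $(0,z)\in B$. At $z=0$ we have $u_{1,1}=-1$, hence $\Phi_\beta\geq1$. Conditions (i)--(iii) of Lemma~\ref{lem-reduction} hold.

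It remains to realize $\Phi_\beta$ with depth $L$ and width $p$. The functions $\rho$ and $\dist(\cdot,E_l)$ are piecewise affine, with at most $3Q-1$ breakpoints altogether. Their values at $u_{j,l}$ are thus affine combinations of $3Q$ units of layer $l$. The summands of $\Phi^{(2)}$ indexed by $(j,l)$ use $3bQ/2$ units of the same layer. This makes at most $3rQ^2\leq p/2$ units per layer. Ten more units carry $S$, $\alpha$, $t$, the scalar $\gamma$ when it is used, and the partial sum of $\Phi_\beta$. The numbers $\alpha$ and $t$ are two coordinates of the address. For $\gamma$ and $\Psi_\tau$ there are two options.
\begin{itemize}
\item Take $A=p_0$ and $\Gamma=d-r-2\geq d/4$, and represent $\gamma$ by the $\gamma$-th basis vector of $\R^\Gamma$. Then $\tau_{\alpha',\gamma}$ is linear in the address, and $\Psi_\tau$ uses $3p_0$ units of the first layer.
\item If $L\geq2$, take $A=p_0(L-1)$ and $\Gamma=p_0$, and let $\gamma$ be a single coordinate. Put the $p_0$ units $\sigma(\gamma-i)$, $0\leq i<p_0$, in each layer. They span all the functions of $\gamma\in[p_0]$, so $\tau_{\alpha',\gamma}$ is available to the next layer. Each of the layers $2,\ldots,L$ computes $p_0$ summands of $\Psi_\tau$.
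\end{itemize}
In both cases the width is at most $p/2+10+4p_0\leq p$. By \eqref{eq-W}, the better option gives $A\Gamma\geq cW$. The number of addresses is $A\Gamma T\geq cD_2$, and Lemma~\ref{lem-reduction} proves (a).

\medskip\noindent\emph{Proof of (b).}
If $d<p2^L$, then $\log(ed/k)\leq1+L$, so $D_q\leq3D_2$ and (a) suffices. Assume that $d\geq p2^L$. Then $k=p$ and $W\leq Cpd$. In view of (a), it is enough to shatter $cp^2d\log(ed/p)$ points. The ball itself will enforce nonnegativity constraints on the guess. The linear program that we use is in the spirit of the deformed products of \citet{AZ}. Let
\[
r=\left\lfloor\frac p{24}\right\rfloor,\qquad b=\left\lfloor\frac12\log_2\frac d{8r}\right\rfloor\geq1,\qquad T=rb\geq cp\log\frac{ed}{p}.
\]

For $a\in\{0,\ldots,Q-1\}$ and $\iota\in\{0,1\}$, let $\zeta=(2a+\iota)/(2Q)$. Consider the tuples $\mu=(\mu_1,\ldots,\mu_r)$ of probability vectors on the pairs $(a,\iota)$ such that
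\begin{equation}\label{eq-chain}
\E_{\mu_{j+1}}[\zeta]=\E_{\mu_j}[\iota]\quad\text{for }j<r.
\end{equation}
For a word $\omega$, let $\mathcal P_\omega$ be the polytope of those tuples for which $S(\mu):=\E_{\mu_1}[\zeta]$ equals $\code(\omega)$. Put $u_{r+1}=0$ and $u_j=(2\omega^{(j)}+u_{j+1})/(2Q)$, so that $u_1=\code(\omega)$. Let $\mu^\omega_j$ give mass $1-u_{j+1}$ to $(\omega^{(j)},0)$ and mass $u_{j+1}$ to $(\omega^{(j)},1)$. Then $\mu^\omega\in\mathcal P_\omega$.

If $\zeta_0,\zeta_1$ are the endpoints of $I_{\omega^{(j)}}$, the product $(\zeta-\zeta_0)(\zeta-\zeta_1)$ is positive at all the other values of $\zeta$. Hence $\mu_j^\omega$ is the only minimizer of $\E[\zeta^2]$ under the constraint $\E[\zeta]=u_j$. By induction on $j$, $\mu^\omega$ is the only lexicographic minimizer of $(\E_{\mu_j}[\zeta^2])_{j\leq r}$ on $\mathcal P_\omega$. In particular it is a vertex. Comparing it with the finitely many other vertices, for each of the finitely many words, we find $\kappa\in(0,1/2)$ such that, for every $\omega$, the tuple $\mu^\omega$ is the only minimizer on $\mathcal P_\omega$ of
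\[
S'(\mu)=\sum_{j=1}^r\kappa^j\,\E_{\mu_j}[\zeta^2]\in[0,1).
\]
Given a table of words $\omega_{\alpha,\gamma}$ with $\alpha\in[p_0]$ and $\gamma\in[\lfloor d/2\rfloor]$, set $\tau_{\alpha,\gamma}=\code(\omega_{\alpha,\gamma})$ and $\tau'_{\alpha,\gamma}=S'(\mu^{\omega_{\alpha,\gamma}})$.

The guess has one coordinate for each $(j,a,\iota,s)$ with $j\in[r]$ and $s\in\{0,\ldots,b\}$ such that either $s=b$ or $\bit_s(a)=1$. There are at most $2rQ(b+1)\leq2rQ^2\leq d/4$ of them. Define $\lambda=rz/\varepsilon$ if $q=1$, and $\lambda=(1+z/\varepsilon)/2$ coordinate by coordinate if $q=\infty$. Let $\mu_j(a,\iota)=\sum_s\lambda_{j,a,\iota,s}$. The expectations above are now read as linear forms in $\lambda$.

For a bit index $t=(j_0-1)b+s_0$, put $s_{j_0}=s_0$ and $s_j=b$ for $j\neq j_0$. The address of $(\alpha,\gamma,t)$ consists of $\alpha$, of the $\gamma$-th basis vector of $\R^{\lfloor d/2\rfloor}$ and of the $2r$ numbers $s_j,s_j^2$. With the guess, this makes at most $d$ coordinates. Consider the linear equations \eqref{eq-chain} and, for each $j$,
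\begin{equation}\label{eq-moments}
\sum_{a,\iota,s}\lambda_{j,a,\iota,s}=1,\qquad\sum_{a,\iota,s}s\lambda_{j,a,\iota,s}=s_j,\qquad\sum_{a,\iota,s}s^2\lambda_{j,a,\iota,s}=s_j^2.
\end{equation}
Let $\Phi_\beta$ be the sum of the absolute residuals of these equations, plus
\[
\Psi_\tau(S(\mu),\alpha,\gamma)+\Psi_{\tau'}(S'(\mu),\alpha,\gamma).
\]
It is nonnegative and is computed by at most $8r+6p_0\leq p$ units of the first layer. The other layers carry its value.

At $z=0$, the first sum in \eqref{eq-moments} is $0$ if $q=1$ and at least $Q\geq2$ if $q=\infty$. This gives (i).

Suppose that $\Phi_\beta(v,z)=0$ with $z\in B'$. Then $\lambda\geq0$. This is clear for $q=\infty$. For $q=1$ it holds because the coordinates of $\lambda$ sum to $r$ while $\|\lambda\|_1\leq r$. By \eqref{eq-moments}, each block $\lambda_j$ is a probability vector concentrated on $s=s_j$. With $\omega=\omega_{\alpha,\gamma}$, Lemma~\ref{lem-memory} gives $\mu\in\mathcal P_\omega$ and $S'(\mu)=S'(\mu^\omega)$, hence $\mu=\mu^\omega$. So a coordinate $(j_0,\omega^{(j_0)},\iota,s_0)$ exists, which means that $\omega_t=1$. This proves (iii).

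Conversely, if $\omega_t=1$, the choice $\lambda_{j,a,\iota,s}=\mu_j^\omega(a,\iota)\ind\{s=s_j\}$ uses only existing coordinates. It corresponds to a point $(0,z)\in B_q$ and makes $\Phi_\beta$ vanish, which proves (ii). Lemma~\ref{lem-reduction} yields a shattered set of $p_0\lfloor d/2\rfloor T\geq cp^2d\log(ed/p)$ points.

\medskip\noindent\emph{Proof of (c).}
Take the networks $\Phi_\beta$ from the second option in the proof of (a), with $L-1$ in place of $L$. The integers $\alpha,\gamma,t$ are smaller than $pL/2$, so they can be written in binary on at most $3\log_2(pL)\leq d/4$ coordinates. The other coordinates of the point are set to $0$, and $r\leq d/2$ of them serve as the guess.

Let $\varepsilon'=\max_{\delta\in B}\|\delta\|_\infty<1/2$. An additional first layer restores each perturbed binary digit exactly, through
\[
x\mapsto\frac{\sigma(x-\varepsilon')-\sigma(x-1+\varepsilon')}{1-2\varepsilon'},
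\]
and carries the guess. It needs at most $d/2+2r\leq p$ units, and $\alpha,\gamma,t$ are linear in its outputs. The remaining layers compute $\eta-\Phi_\beta$, where $\eta\in(0,1)$ is smaller than $\min_{B'}\Phi_\beta(v,\cdot)$ for all $\beta$ and $v$ with $\beta_v=0$. By (i)--(iii), these networks shatter the points and classify them correctly. The number of points is $p_0^2(L-2)r(L-1)b$, which is at least $cD_2$ because $L\geq3$ and $W\leq Cp^2L$.\qed

\subsection{Proof of Corollary~\ref{cor-order}}
Under Assumption~\ref{ass-main}, either $d\geq p$ or $\log L\leq k\log(ep/k)$. In both cases $\overline D_q\leq2D_q$, and Theorems~\ref{thm-upper} and~\ref{thm-lower} apply.\qed

\subsection{Proof of Corollary~\ref{cor-uniform}}
For a class of sets with VC dimension $V\geq1$, the expected uniform deviation of the empirical measure is at most $C\sqrt{V/n}$ \citep[Chapters 3 and 4]{DL}. With Corollary~\ref{cor-order}, this gives the upper bound.

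Let $P$ be uniform on the $V\geq\max\{2,cD_q\}$ points of Theorem~\ref{thm-lower}, and let $N_j$ count the observations equal to the $j$-th point. As the points are shattered,
\[
\sup_\theta|R(\theta)-R_n(\theta)|=\frac1{2n}\sum_{j=1}^V|N_j-n/V|.
\]
The variable $N_j$ has variance $v\asymp n/V$ and fourth central moment at most $v+3v^2$. H\"older's inequality gives $\E|N_j-n/V|\geq v^{3/2}(v+3v^2)^{-1/2}\geq\min\{v,\sqrt v\}/2$, and the lower bound follows.

For the last assertion, one of the shattering networks has robust loss $0$ at all $V$ points. Another has robust loss $1$ exactly at the unobserved points, and these have mass at least $1/2$ when $n\leq V/2$.\qed

\subsection{Proof of Corollary~\ref{cor-strategic}}
Since $\max_{\delta\in B}h_\theta(x+\delta)=\ell_\theta(x,0)$, the quantity $R^{\rm s}(h_\theta)$ is the ordinary misclassification probability of $\ell_\theta(\cdot,0)$. The points in Theorem~\ref{thm-lower} all have the label $0$, so these classifiers form a class of VC dimension $V\asymp D_q$, with $V\geq2$. The uniform deviation bound recalled above shows that empirical risk minimization has expected excess risk at most $C\sqrt{V/n}$.

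Conversely, for $n\geq CV$, every classification rule has expected excess risk at least $c\sqrt{V/n}$ over such a class, under some distribution \citep[Theorem~14.5]{DGL}. This applies to the rule $x\mapsto\max_{\delta\in B}\widehat h(x+\delta)$. Smaller values of $n$ are covered because the minimax risk is nonincreasing in $n$.\qed

\subsection{Proof of Corollary~\ref{cor-selection}}
Let $Z_m=\sup_{\theta\in\Theta_m}|R(\theta)-R_n(\theta)|$. By Theorem~\ref{thm-upper}, $\E[Z_m]\leq C_0\sqrt{\overline D_q(m)/n}$ for a numerical $C_0$. The bounded differences inequality and a union bound show that, with probability at least $1-e^{-\xi}$, we have $Z_m\leq\pen(m)+\sqrt{\xi/(2n)}$ for all $m$. On this event, for all $m$ and $\theta\in\Theta_m$,
\begin{align*}
R(\widehat\theta)&\leq R_n(\widehat\theta)+\pen(\widehat m)+\sqrt{\xi/(2n)}\\
&\leq R_n(\theta)+\pen(m)+1/n+\sqrt{\xi/(2n)}\\
&\leq R(\theta)+2\pen(m)+1/n+\sqrt{2\xi/n}.
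\end{align*}
Taking the infimum completes the proof.\qed

\section{Proofs of lemmas}\label{app-lemmas}
\subsection{Proof of Lemma~\ref{lem-masks}}
If $d\geq p$, let $\cA(\theta)$ be the set of all $2^{pL}$ patterns. Assume now that $d<p$. With the notation \eqref{eq-g}, let
\[
\mathcal S_l(\theta;a_1,\ldots,a_{l-1})=\left\{\big(\ind\{g^{\ba}_{l,u}(x)>0\}\big)_{u\leq p}:x\in\R^d\right\}.
\]
Define $\cA(\theta)$ as the set of those $\ba$ with $a_l\in\mathcal S_l(\theta;a_1,\ldots,a_{l-1})$ for all $l$. It contains every activation pattern. The usual count of the cells of a hyperplane arrangement gives
\[
|\mathcal S_l|\leq K:=\sum_{j=0}^d\binom pj\leq(ep/d)^d,
\]
so that $|\cA(\theta)|\leq K^L$.

Let $H$ be the $(p+1)\times(d+1)$ matrix whose rows are the coefficient vectors of the $g^{\ba}_{l,u}$ and of the constant function $1$. We claim that the signs of the minors of $H$ determine $\mathcal S_l$. A vector belongs to $\mathcal S_l$ if and only if a system of the form
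\[
H_uw>0\quad(u\in U),\qquad H_uw\leq0\quad(u\notin U)
\]
has a solution $w\in\R^{d+1}$, where $U$ consists of the support of the vector and of the last row. By Motzkin's transposition theorem, there is no solution if and only if some relation $\sum_u\lambda_uH_u=0$ has coefficients that are nonnegative and not all zero on $U$, and nonpositive elsewhere. Every relation is a sum of relations of minimal support whose signs agree with its own, so it is enough to consider these. By Cramer's rule, their supports and signs are determined by the signs of the minors. This proves the claim.

For each $(j_1,\ldots,j_L)\in[K]^L$, define a procedure as follows. In round $l$, having selected $a_1,\ldots,a_{l-1}$, it asks for the signs of all the minors of $H$. It then selects as $a_l$ the $j_l$-th element of $\mathcal S_l$ in lexicographic order, or the last one if there are fewer. The set $\cA(\theta)$ consists exactly of the patterns selected by these $K^L$ procedures, so their transcripts determine it. We may take
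\[
s=2\binom{p+d+2}{d+1}\leq2(2ep/d)^{2d},\qquad\Delta=(d+1)L.
\]
By Proposition~\ref{prop-count}, the logarithm of the number of values of $\cA(\theta)$ is at most
\[
W\log(K^LL)+W(L+1)\log(11s\Delta)\leq CWL\left[d\log\frac{ep}{d}+\log L\right],
\]
as required.\qed

\subsection{Proof of Lemma~\ref{lem-feas}}
Let $F=\{\delta:G\delta\geq g\}$. We write $G_I$ and $G_{IJ}$ for the submatrices with rows in $I$ and columns in $J$. For $M\geq k$, the set $[M]$ has at most $(eM/k)^k$ subsets of size at most $k$, and $M\leq(eM/k)^k$.

\emph{The case $q=2$.} If $F$ is not empty, its point of smallest norm lies in the span of the active rows. It therefore equals
\[
\delta_I=G_I^\top(G_IG_I^\top)^{-1}g_I
\]
for some set $I$ of at most $k$ independent rows, with $\delta_\varnothing=0$. For every $I$ with $|I|\leq k$ we ask whether $\det(G_IG_I^\top)>0$. After multiplying by this determinant, we also ask whether $G\delta_I\geq g$ and whether $g_I^\top(G_IG_I^\top)^{-1}g_I\leq\varepsilon^2$. These are at most $(N+2)(eN/k)^k$ questions of degree at most $2k+1$.

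\emph{The case $q=1$.} If $F$ is not empty, the minimum of $\|\delta\|_1$ on $F$ is attained at a vertex of the intersection of $F$ with a closed orthant. Let $J$ be the support of this vertex. The active rows, restricted to $J$, have rank $|J|$. Hence $\delta_J=G_{IJ}^{-1}g_I$ for some $I$ with $|I|=|J|\leq k$.

For every such pair $(I,J)$, the first round finds the signs of $\det G_{IJ}$, of the numerators in Cramer's rule, and of the coordinates of $\det(G_{IJ})(G\delta-g)$. Once these signs are known, $\|\delta\|_1\leq\varepsilon$ is a single polynomial inequality, which is tested in the second round. The degrees are at most $k+1$ and there are at most $CN(eN/k)^k(ed/k)^k$ questions per round.

\emph{The case $q=\infty$.} By separation of $GB_\infty$ from $g+\R_+^N$, the set $F\cap B_\infty$ is empty if and only if
\begin{equation}\label{eq-dual}
\langle\lambda,g\rangle-\varepsilon\|G^\top\lambda\|_1>0\quad\text{for some }\lambda\in\R_+^N.
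\end{equation}
Prescribing a weak sign for each coordinate of $G^\top\lambda$ divides $\R_+^N$ into pointed polyhedral cones, on each of which the left-hand side is linear. We may thus restrict \eqref{eq-dual} to their extreme rays.

Let $\lambda$ span such a ray, let $I$ be its support and let $J_0$ be the set of zero coordinates of $G^\top\lambda$. Extremality implies that $G_{IJ_0}$ has rank $|I|-1$. So $|I|\leq k+1$, and $\lambda_I$ is proportional to the vector of signed maximal minors of $G_{IJ}$ for some $J$ with $|J|=|I|-1$.

For every pair $(I,J)$ of these sizes, let $\lambda^{IJ}$ be this vector of minors, completed by zeros. The first round finds the signs of the coordinates of $\lambda^{IJ}$ and of $G^\top\lambda^{IJ}$. The second round tests \eqref{eq-dual} at those of the vectors $\pm\lambda^{IJ}$ that are nonnegative. The degrees are at most $k+1$ and there are at most $CNd(eN/k)^k(ed/k)^k$ questions per round.\qed

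\subsection{Proof of Lemma~\ref{lem-reduction}}
By compactness there is $\eta\in(0,1)$ such that $\Phi_\beta(v,\cdot)\geq2\eta$ on $B'$ whenever $\beta_v=0$. The finitely many networks $\Phi_\beta$ are Lipschitz. For $M$ large enough we therefore have
\[
|\Phi_\beta(v+\delta_1/M,\delta_2)-\Phi_\beta(v,\delta_2)|\leq\eta
\]
for all $\beta$, $v\in\cV$ and $(\delta_1,\delta_2)\in B$. Take the points $(Mv,0)$ with the label $0$, and the networks $f_\beta(x_1,x_2)=\eta-\Phi_\beta(x_1/M,x_2)$. By (i), $f_\beta$ is negative at these points. By (ii) and (iii), it is positive somewhere on $(Mv,0)+B$ if and only if $\beta_v=1$.\qed

\subsection{Proof of Lemma~\ref{lem-memory}}
As functions of $S$, the summands take values in $[0,1]$ and are positive on intervals of length $2$ whose centres are more than $2$ apart. Their sum is thus at most $1$. If $S\in[0,1)$, only the summand with $\alpha'=\alpha$ is nonzero, and it equals $1-|S-\tau_{\alpha,\gamma}|$.\qed

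\section{Proof of the counting bound}\label{app-count}
We prove Proposition~\ref{prop-count}. Besides Lemma~\ref{lem-warren}, we use the theorem of \citet{Milnor}: the set of common zeros in $\R^W$ of polynomials of degree at most $\Delta$ has at most $\Delta(2\Delta-1)^{W-1}\leq(2\Delta)^W$ connected components.

A \emph{node} $\nu$ is a question that may be asked. It is specified by a procedure, a round, the previous answers and a position within the round. There are finitely many nodes. Let $P_\nu$ be the polynomial of the node $\nu$.

\emph{Step 1: general position.} Choose a finite set $\Theta_0\subset\R^W$ that produces all the joint transcripts. Let $t_0>0$ be smaller than every positive value $P_\nu(\theta)$ with $\theta\in\Theta_0$. For any $W+1$ distinct nodes, the image of $\R^W$ under the corresponding polynomial map is a null set of $\R^{W+1}$. We can therefore choose numbers $t_\nu\in(0,t_0)$ such that no $W+1$ of the polynomials $Q_\nu=P_\nu-t_\nu$ have a common zero. Replacing each $P_\nu$ by $Q_\nu$ does not change the transcripts of the points of $\Theta_0$. It is thus enough to count the joint transcripts of the modified procedures.

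\emph{Step 2: a code for each joint transcript.} Let $T$ be a joint transcript that occurs. Let $C_T$ be the set of $\theta$ such that $Q_\nu(\theta)\geq0$ at the nodes visited by $T$ with the answer yes, and $Q_\nu(\theta)\leq0$ at those visited with the answer no. This set is closed and not empty.

Choose a point of $C_T$ at which the number of visited nodes with $Q_\nu=0$ is as large as possible, and let $S$ be the set of these nodes. Then $|S|\leq W$. Let $K$ be the connected component of $\{\theta:Q_\nu(\theta)=0\text{ for all }\nu\in S\}$ that contains the chosen point. By maximality, no visited node outside $S$ has a polynomial that vanishes at a point of $K\cap C_T$. Hence $K\cap C_T$ is both open and closed in $K$. It follows that $K\subset C_T$, and that all the inequalities outside $S$ are strict on $K$.

Choose a set $J$ of $\min\{N,W\}$ procedures that includes all those with a node in $S$, and let $T_J$ be the tuple of their transcripts. If a procedure outside $J$ is run at any point of $K$, it receives in each round the answers recorded in $T$, because the corresponding inequalities are strict. Consequently $(J,T_J,S,K)$ determines $T$.

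\emph{Step 3: counting the codes.} There are at most $N^W$ choices of $J$. Given $J$, we refine the parameter space round by round. On each piece, the next round involves at most $Ws$ fixed polynomials, so Lemma~\ref{lem-warren} leaves at most $(11s\Delta)^{WL}$ choices of $T_J$. The set $S$ consists of at most $W$ of the at most $WLs$ nodes visited by $T_J$, which gives at most $(eLs)^W$ choices. There are at most $(2\Delta)^W$ choices of $K$. The product of these four bounds is
\[
(2eNLs\Delta)^W(11s\Delta)^{WL}\leq(NL)^W(11s\Delta)^{W(L+1)},
\]
which proves the proposition.\qed

\end{document}
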